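# A Short Proof of the Information Limits for Recovering a Single Community with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saad and Nosratinia determined when a hidden community of size $K=o(n)$ can be recovered from a graph with $n$ nodes and a vector of features at each node. We give a short, self-contained proof of their exact recovery theorem and of the weak recovery theorem on which it rests. The main observation is that the nodes misplaced by maximum likelihood carry only a bounded amount of information about any other node. A leave-one-out vote is therefore as reliable, up to a constant factor, as a test that knows the rest of the community. A second moment bound gives the converse. The resulting criterion for exact recovery is necessary and sufficient even at the boundary of the threshold, and it also yields the theorem for features whose quality varies with $n$.

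## I. Introduction

A basic problem in community detection is to locate a small, densely connected set of nodes in a large graph. In the single-community stochastic block model, Hajek, Wu and Xu [2] found the information limits of weak recovery (a vanishing fraction of errors) and of exact recovery (no errors). Nodes often have attributes as well as edges, and Saad and Nosratinia [1] determined how such side information moves both limits. We take their exact recovery result [1, Theorem 2] as the main theorem. We reprove it together with the weak recovery result [1, Theorem 1].

The proofs in [1] follow those in [2]. For sufficiency they withhold a block of nodes, analyze maximum likelihood a second time for a community of random size, and track the effect of the block on two Chernoff exponents. For necessity they decouple the members by passing to a sparse subset, and then prove two large deviation lower bounds. None of these steps is needed here. The contributions are as follows.

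- **Sufficiency.** We withhold one node. If it is a member, what remains is the same model with parameters $(n-1,K-1)$. If it is not, the accuracy of the remaining estimate is irrelevant. A Lipschitz bound then compares the vote with the ideal test, and no exponent has to be perturbed.
- **Necessity.** Two members share only one potential edge, so a direct second moment bound handles their dependence.
- **One quantity for both directions.** Both arguments lead to the risk $R$ of a single-node test, which we evaluate once, by Jensen's inequality. This also decides the boundary case of exact recovery, which [1] and [2] do not resolve, and it replaces the six cases of [1, Theorem 4] by one formula.

The belief propagation results of [1] are not considered. Our estimator calls maximum likelihood $n$ times and serves only to establish the limits.

Several ingredients come from earlier work. Weak recovery followed by voting, the exchange of a member with a non-member, the information-theoretic converse for weak recovery, and the control of tilted variances all appear in [2] and [1]. Leave-one-out refinement was used for block models by Gao, Ma, Zhang and Zhou [3]. For two equal communities, Mossel, Neeman and Sly [4] characterized exact recovery by a single-node error probability, with a second moment converse. The fractional power in our union bound is Gallager's [5]. Lemma 4 is a version of the bound of Shannon, Gallager and Berlekamp [6], and its refinement in Appendix G follows Bahadur and Rao [7]; see also Zhou and Li [8]. For communities of linear size, general side information is studied in [9]–[11], and an outcome-dependent Chernoff parameter like that of Theorem 3 appears in [11].

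## II. System Model and Definitions

The community $C^*$ is a uniformly random $K$-subset of $[n]$. Given $C^*$, all observations are independent. The edge indicator $G_{ij}$ has law $P=\mathrm{Bern}(p)$ if $i,j\in C^*$, and law $Q=\mathrm{Bern}(q)$ otherwise. Each node has $M\ge0$ features, with law $V$ for members and $U$ for non-members. As in [1],
$$K\to\infty,\qquad K=o(n),\qquad p\ge q,\qquad p/q=O(1),\qquad \limsup p<1 .$$
An estimator $\hat C$ achieves *weak recovery* if $|\hat C\triangle C^*|/K\to0$ in probability. It achieves *exact recovery* if $\mathbb P(\hat C=C^*)\to1$. All statements are for sufficiently large $n$.

Write $L_G=\log\frac{dP}{dQ}$ and $L_S=\log\frac{dV}{dU}$ for the log-likelihood ratios (LLRs) of an edge and a feature. The assumptions give $|L_G|\le B$ for a constant $B$. The side information has *bounded LLR* if also $|L_S|\le B$. Put
$$\kappa=e^{6B},\qquad f_G(t)=\log\mathbb E_Qe^{tL_G},\qquad f_S(t)=\log\mathbb E_Ue^{tL_S},\qquad \theta=\log\frac nK .$$
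Note that $\theta\to\infty$. The limits are expressed through
$$I=\frac{K-1}{2}D(P\|Q)+MD(V\|U),\qquad E=\max_{0\le t\le1}\{t\theta-Kf_G(t)-Mf_S(t)\}.$$
In the notation of [1], $E=E_{QU}(\log\frac nK,K,M)$.

The *score* of node $i$ against a set $A\not\ni i$ is
$$r(i,A)=\sum_{j\in A}L_G(i,j)+\sum_{m=1}^ML_S(i,m).$$
Let $\mu_1=P^{\otimes(K-1)}\otimes V^{\otimes M}$, $\mu_0=Q^{\otimes(K-1)}\otimes U^{\otimes M}$ and $X=\log\frac{d\mu_1}{d\mu_0}$. The score of a member against the other members is distributed as $X$ under $\mu_1$. The score of a non-member against any fixed $(K-1)$-set is distributed as $X$ under $\mu_0$. Define
$$R=\int\min\{K\,d\mu_1,\;n\,d\mu_0\}=K\mu_1(X\le\theta)+n\mu_0(X>\theta).$$
This is essentially the expected number of errors when each node is tested with the rest of the community known. Equivalently,
$$R=K\,\mathbb E_{\mu_1}\min\{1,e^{\theta-X}\}=n\,\mathbb E_{\mu_0}\min\{1,e^{X-\theta}\}.\tag{1}$$

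## III. Information Limits

The theorems in [1] are printed as equivalences, with a strict inequality between a limit and a term depending on $n$. As in [2] and in the proofs of [1], we read these as conditions on a ratio, strict for sufficiency and non-strict for necessity. Nothing is lost, because strict necessity is false (Remarks 1 and 2).

### A. Fixed-Quality Features

#### 1) Weak Recovery

**Theorem 1.** *Assume bounded LLR. If*
$$\liminf_{n\to\infty} I/\theta>1,\tag{2}$$
*then there is a constant $c>0$ such that, for every value of $C^*$, the maximum likelihood estimator satisfies*
$$\mathbb P\big(|\hat C\setminus C^*|>K/I\big)\le2e^{-cK}.\tag{3}$$
*In particular, it achieves weak recovery. Conversely, weak recovery requires $\liminf I/\theta\ge1$.*

*Proof.* Necessity is proved in Appendix B and sufficiency in Appendix C. ∎

Either inequality forces $I\to\infty$. The further condition $(K-1)D(P\|Q)+MD(V\|U)\to\infty$ of [1] therefore needs no separate argument.

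**Remark 1.** Weak recovery can hold with $I/\theta\to1$. Take $p=q$, fix $V\ne U$, and choose $M$ so that $I=\theta+\theta^{2/3}+O(1)$. Accept a node when the sum of its feature LLRs exceeds $\theta+\theta^{2/3}/2$. By Chebyshev's inequality a member is rejected with probability $o(1)$. By Markov's inequality a non-member is accepted with probability $o(K/n)$.

#### 2) Exact Recovery

We use the following estimator.

> **Algorithm 1.**
> 1. For each node $i$, compute a $(K-1)$-set $\hat C_i\subset[n]\setminus\{i\}$ without using the edges or features of $i$.
> 2. Output $\tilde C=\{i: r(i,\hat C_i)>\theta\}$.

The next two lemmas hold for arbitrary $V$ and $U$, even if $L_S$ takes infinite values.

**Lemma 1.** *Suppose that for every value of $C^*$ and every $i\in C^*$,*
$$\mathbb P\big(|\hat C_i\setminus C^*|\,D(P\|Q)>4\big)\le\delta .$$
*Then $\mathbb P(\tilde C\ne C^*)\le\big(1+(1+e^{16\kappa})^2\big)R+K\delta$.*

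*Proof.* See Appendix D. ∎

**Lemma 2.** *If $K\le n/2$ and $R>0$, every estimator satisfies*
$$\mathbb P(\hat C\ne C^*)\ge\frac12\Big(\frac2R+\frac1{1-p}\Big)^{-1}\big(1-e^{-R/4}\big).$$
*Hence exact recovery requires $R\to0$.*

*Proof.* See Appendix E. ∎

The main theorem follows from these lemmas.

**Theorem 2.** *Assume bounded LLR and (2). Exact recovery is possible if and only if $R\to0$. In particular, it is possible if*
$$\liminf_{n\to\infty}E/\log n>1,$$
*and only if $\liminf E/\log n\ge1$.*

*Proof.* See Appendix F. ∎

The criterion can also be made explicit at the boundary. This refinement is not used in the proof of any theorem.

**Corollary 1.** *Under the assumptions of Theorem 2, exact recovery is possible if and only if*
$$E-\log n+\tfrac12\log\log n\to\infty .$$

*Proof.* See Appendix G. ∎

**Remark 2.** Exact recovery can hold with $E\le\log n$. Take $p=q$, $K=\lceil\sqrt n\rceil$ and fixed $V\ne U$. Let $M$ be the largest integer for which $E\le\log n$. One more feature increases $E$ by at most $B$, so $E\ge\log n-B$. Convexity of $f_S$ gives $E\le\max\{\theta,I\}$ in this case, so (2) holds and Corollary 1 applies.

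### B. Variable-Quality Features

Now let
$$K=\frac{\rho n}{\log n},\qquad p=\frac{a\log^2n}{n},\qquad q=\frac{b\log^2n}{n},$$
with constants $\rho>0$ and $a>b>0$. Regard the feature vector as one feature with a bounded number of outcomes, whose laws $V,U$ depend arbitrarily on $n$. For each outcome $y$ with $V(y)U(y)>0$, write $V(y)=n^{-v_y}$ and $U(y)=n^{-u_y}$. Define
$$\eta=\min_y\max_{0\le t\le1}\big\{tv_y+(1-t)u_y+g(t)\big\},\qquad g(t)=\rho\big(ta+(1-t)b-a^tb^{1-t}\big),$$
where an empty minimum is $\infty$.

**Theorem 3.** *In this regime, exact recovery is possible if and only if $R\to0$. In particular, it is possible if $\liminf\eta>1$, and only if $\liminf\eta\ge1$.*

*Proof.* See Appendix H. ∎

**Remark 3.** Put $\tau=\log(a/b)$. If $|v_y-u_y|\le\rho(a-b-b\tau)$, the stationary point in $t$ lies in $[0,1]$, and the inner maximum equals $u_y+\eta_3(v_y-u_y)$, where
$$\eta_3(\beta)=\rho b+\frac{\rho(a-b)+\beta}{\tau}\log\frac{\rho(a-b)+\beta}{e\rho b\tau}.$$
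The other two functions in [1] are $\eta_1=\eta_3(0)$ and $\eta_2(\beta)=\beta+\eta_3(-\beta)$. The six items of [1, Theorem 4] are thus the limiting cases $u_y=v_y$, $u_y>v_y$ and $u_y<v_y$, each with $\min\{u_y,v_y\}$ zero or positive. In items 4 and 6 the LLR is taken to be negative, as in the proof given there. Theorem 3 needs no restriction on $|v_y-u_y|$.

## IV. Conclusion

Above the weak recovery threshold, exact recovery is governed by the risk $R$ of a single-node test. Maximum likelihood is accurate enough for a leave-one-out vote to attain this risk within a constant factor. If the risk does not vanish, then with probability bounded below some member can be exchanged for a non-member without lowering the likelihood. The exact recovery limits for both kinds of side information follow by evaluating $R$.

## Appendix A: Auxiliary Lemmas

**Lemma 3.** *Let $L=\log\frac{dP'}{dQ'}$ satisfy $|L|\le B$. Put $D=D(P'\|Q')$ and $f(t)=\log\mathbb E_{Q'}e^{tL}$. For $s,t\in[-1,2]$,*
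$$2D/\kappa\le f''(t)\le2\kappa D,\qquad f(1-s)\le-s(1-\kappa s)D .$$
*In particular, $f(-1)$ and $f(2)$ are at most $4\kappa D$.*

*Proof.* The number $f''(t)$ is the variance of $L$ under $dQ_t=e^{tL-f(t)}dQ'$. We have $dQ_s/dQ_t\le e^{6B}=\kappa$, and a variance is the minimum over $z$ of $\mathbb E(L-z)^2$. Hence $f''(s)\le\kappa f''(t)$. Since $f(0)=f(1)=0$ and $f'(1)=D$, Taylor's theorem gives $f''(\xi)=2D$ for some $\xi\in(0,1)$. This proves the bounds on $f''$. Expanding $f$ about $1$ gives the rest. ∎

**Lemma 4.** *Let $X$ be a bounded random variable, $\psi(t)=\log\mathbb Ee^{tX}$ and $\vartheta\in\mathbb R$. Suppose that $t\vartheta-\psi(t)$ attains its maximum $E^*$ over $[0,1]$ at $t$. Then*
$$e^{-E^*-\sqrt{\psi''(t)}}\le\mathbb E\min\{1,e^{X-\vartheta}\}\le e^{-E^*}.$$

*Proof.* Put $Z=X-\vartheta$, and let $\mathbb E_t$ denote expectation under the tilted law with density $e^{tX-\psi(t)}=e^{tZ+E^*}$. Then
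$$\mathbb E\min\{1,e^Z\}=e^{-E^*}\,\mathbb E_t\exp\big(\min\{Z,0\}-tZ\big).\tag{4}$$
The last exponent is nonpositive, which gives the upper bound.

Let $z=\mathbb E_tZ=\psi'(t)-\vartheta$. By optimality, $t=0$ if $z>0$, and $t=1$ if $z<0$. In every case $\min\{z,0\}=tz$. Therefore
$$\mathbb E_t\big[\min\{Z,0\}-tZ\big]\ge-\mathbb E_t|Z-z|\ge-\sqrt{\psi''(t)} .$$
Jensen's inequality in (4) gives the lower bound. ∎

## Appendix B: Necessity of Theorem 1

Let $\mathbb Q$ be the law under which $C^*$ is uniform and independent of the observations, all edges have law $Q$, and all features have law $U$. Then $D(\mathbb P\|\mathbb Q)=KI$.

Fix $\epsilon\in(0,1)$ and let $F=\{|\hat C\triangle C^*|\le\epsilon K\}$. On $F$ we have $|\hat C|\le2K$, and some subset of $\hat C$ of size at least $(1-\epsilon)K$ lies in $C^*$. A given $j$-set lies in $C^*$ with probability at most $(K/n)^j$, so
$$\mathbb Q(F)\le4^Ke^{-(1-\epsilon)K\theta}.$$
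Weak recovery gives $\mathbb P(F)\to1$. By the data processing inequality,
$$KI\ge\mathbb P(F)\log\frac1{\mathbb Q(F)}-\log2\ge(1-\epsilon-o(1))K\theta .$$
Since $\epsilon$ is arbitrary, $\liminf I/\theta\ge1$. ∎

## Appendix C: Sufficiency of Theorem 1

The maximum likelihood estimator maximizes, over $K$-sets $C$,
$$\mathcal L(C)=\sum_{\{i,j\}\subset C}L_G(i,j)+\sum_{i\in C}\sum_{m=1}^ML_S(i,m).$$
Fix $C^*$ and a subset $S\subset C^*$ of size $\ell\ge1$. For an $\ell$-set $T$ disjoint from $C^*\setminus S$, put
$$W_T=\mathcal L\big((C^*\setminus S)\cup T\big)-\mathcal L(C^*\setminus S).$$
This is a sum of $\ell M$ feature LLRs and $\binom K2-\binom{K-\ell}2\ge\ell(K-1)/2$ edge LLRs.

For $T=S$, the observations involved have laws $P$ and $V$. Since $\mathbb E_Pe^{-sL_G}=e^{f_G(1-s)}$, and likewise for features, Lemma 3 gives
$$\mathbb Ee^{-sW_S}\le e^{-s(1-\kappa s)\ell I}\qquad(0<s<1/\kappa).$$
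For $T$ disjoint from $C^*$, the observations have laws $Q$ and $U$. Hence $\mathbb Ee^{W_T}=1$, and $W_T$ is independent of $W_S$.

If $C^*\setminus\hat C=S$, then $W_T\ge W_S$ for some $T$ disjoint from $C^*$. Condition on $W_S$, and apply the union bound and Markov's inequality. Since $\min\{1,z\}\le z^s$,
$$\mathbb P(C^*\setminus\hat C=S)\le\mathbb E\min\Big\{1,\binom n\ell e^{-W_S}\Big\}\le\binom n\ell^{s}e^{-s(1-\kappa s)\ell I}.$$
For $\ell>K/I$ we have $\binom K\ell\le(eI)^\ell$ and $\binom n\ell\le(eI)^\ell e^{\ell\theta}$. Summing over $S$ gives
$$\mathbb P(|\hat C\setminus C^*|=\ell)\le\Big[(eI)^2e^{-s((1-\kappa s)I-\theta)}\Big]^\ell .$$
By (2), there are constants $s\in(0,1/\kappa)$ and $c>0$ with $s((1-\kappa s)I-\theta)\ge2cI$. Since $I\to\infty$, the bracket is eventually at most $e^{-cI}\le\frac12$. Summing over $\ell>K/I$ proves (3). Weak recovery follows because $|\hat C\triangle C^*|=2|\hat C\setminus C^*|$. ∎

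## Appendix D: Proof of Lemma 1

Fix $C^*$ and a node $i$, and condition on the observations not involving $i$. This fixes $\hat C_i$ and does not change the law of the edges and features of $i$.

If $i\notin C^*$, then $r(i,\hat C_i)$ is distributed as $X$ under $\mu_0$, whatever $\hat C_i$ is. The expected number of accepted non-members is therefore at most $n\mu_0(X>\theta)\le R$.

Let $i\in C^*$, put $\ell=|\hat C_i\setminus C^*|$, and suppose that $\ell D(P\|Q)\le4$. With $X_0=r(i,\hat C_i\cap C^*)$, write
$$r(i,C^*\setminus\{i\})=X_0+\Delta,\qquad r(i,\hat C_i)=X_0+\Delta' .$$
Here $\Delta$ is a sum of $\ell$ edge LLRs under $P$, and $\Delta'$ is a sum of $\ell$ edge LLRs under $Q$. Both are independent of $X_0$. Using $e^{|x|}\le e^x+e^{-x}$ and Lemma 3,
$$\mathbb Ee^{|\Delta|}\le e^{\ell f_G(2)}+1\le1+e^{16\kappa},\qquad \mathbb Ee^{|\Delta'|}\le1+e^{\ell f_G(-1)}\le1+e^{16\kappa}.$$

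The function $\phi(x)=\min\{1,e^{\theta-x}\}$ satisfies $e^{-|z|}\phi(x)\le\phi(x+z)\le e^{|z|}\phi(x)$. By independence and (1),
$$\mathbb P\big(r(i,\hat C_i)\le\theta\big)\le\mathbb E\phi(X_0+\Delta')\le\mathbb E\phi(X_0)\,\mathbb Ee^{|\Delta'|},$$
$$\frac RK=\mathbb E\phi(X_0+\Delta)\ge\mathbb E\phi(X_0)\,\mathbb Ee^{-|\Delta|}\ge\frac{\mathbb E\phi(X_0)}{\mathbb Ee^{|\Delta|}} .$$
Thus $i$ is rejected with conditional probability at most $(1+e^{16\kappa})^2R/K$. Add $\delta$ for the event $\ell D(P\|Q)>4$, and sum over the $K$ members. ∎

## Appendix E: Proof of Lemma 2

The measure $\min\{K\mu_1,n\mu_0\}$ has mass $R$, and $X$ is finite almost everywhere under it. Let $x$ be a median of $X$ under this measure. Then
$$\lambda:=K\mu_1(X\le x)\ge R/2,\qquad n\mu_0(X\ge x)\ge R/2 .$$

*A member with a low score.* Fix $C^*$. For $i\in C^*$ let $F_i=\{r(i,C^*\setminus\{i\})\le x\}$, and let $N$ count the events that occur, so that $\mathbb EN=\lambda$. For $i\ne i'$, the events $F_i$ and $F_{i'}$ are independent given $G_{ii'}$. Since $p\ge q$, the score of $i$ is nondecreasing in $G_{ii'}$. Hence
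$$\mathbb P(F_i\cap F_{i'})\le\mathbb P(F_i\mid G_{ii'}=0)\,\mathbb P(F_{i'})\le\frac{\mathbb P(F_i)\,\mathbb P(F_{i'})}{1-p}.$$
So $\mathbb EN^2\le\lambda+\lambda^2/(1-p)$, and the Cauchy–Schwarz inequality gives
$$\mathbb P(N\ge1)\ge\frac{\lambda^2}{\mathbb EN^2}\ge\Big(\frac2R+\frac1{1-p}\Big)^{-1}.$$

*A non-member with a high score.* Condition on the observations inside $C^*$. If $N\ge1$, let $i$ be the first member for which $F_i$ occurs. The scores $r(j,C^*\setminus\{i\})$, $j\notin C^*$, are independent copies of $X$ under $\mu_0$. One of them is at least $x$ with probability at least
$$1-e^{-(n-K)\mu_0(X\ge x)}\ge1-e^{-R/4}.$$
Exchanging $i$ for such a node $j$ multiplies the likelihood by
$$\exp\big(r(j,C^*\setminus\{i\})-r(i,C^*\setminus\{i\})\big)\ge1 .$$

*Conclusion.* Let $F$ be the event that some other $K$-set has likelihood at least that of $C^*$. We have shown that $\mathbb P(F)$ is at least twice the bound claimed in the lemma. The prior is uniform, so if another set is at least as likely as $\hat C$, the posterior probability of $\hat C$ is at most that of its complement. It follows that $\mathbb P(F,\ \hat C=C^*)\le\mathbb P(\hat C\ne C^*)$, and hence $\mathbb P(F)\le2\,\mathbb P(\hat C\ne C^*)$. ∎

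## Appendix F: Proof of Theorem 2

Necessity of $R\to0$ is Lemma 2. For sufficiency, let $\hat C_i$ be the maximum likelihood estimate of size $K-1$ computed after deleting node $i$.

If $i\in C^*$, the remaining observations follow the model with parameters $(n-1,K-1)$ and community $C^*\setminus\{i\}$. Its values of $I$ and $\theta$ differ from the original ones by $O(1)$, so it satisfies (2). Its value $I'$ of $I$ is at least $\frac{K-2}2D(P\|Q)$. By (3), outside an event of probability $\delta=2e^{-c(K-1)}$,
$$|\hat C_i\setminus C^*|\,D(P\|Q)\le\frac{K-1}{I'}D(P\|Q)\le\frac{2(K-1)}{K-2}\le4 .$$
Since $K\delta\to0$, Lemma 1 gives exact recovery whenever $R\to0$.

It remains to evaluate $R$. Apply Lemma 4 to $X$ under $\mu_0$, with $\vartheta=\theta$ and $\psi=(K-1)f_G+Mf_S$. Then $|E^*-E|\le B$, and $E^*\ge\theta\to\infty$. Put $J=(K-1)D(P\|Q)+MD(V\|U)$. Lemma 3 with $s=1/(2\kappa)$ gives
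$$E^*\ge-\psi(1-s)\ge\frac{J}{4\kappa},\qquad \psi''\le2\kappa J\le8\kappa^2E^*\quad\text{on }[0,1].$$
By (1) and Lemma 4,
$$\log(n/R)=E+O(\sqrt E)=(1+o(1))E .$$
Thus $\liminf E/\log n>1$ implies $R\to0$, and $R\to0$ implies $\liminf E/\log n\ge1$. ∎

## Appendix G: Proof of Corollary 1

Keep the notation of Appendix F. Lemma 3 gives $\psi''=\Theta(J)$ on $[0,1]$. Since $\psi(0)=\psi(1)=0$, we get $\theta-\psi'(0)\ge-\psi'(0)=\Theta(J)$. By (2) and $J\ge I$, we also have $\psi'(1)-\theta=J-\theta=\Theta(J)$. The maximizer $t$ therefore solves $\psi'(t)=\theta$ and is bounded away from $0$ and $1$. Convexity gives $E^*\le J$, so $\sigma^2:=\psi''(t)=\Theta(E)$.

Under the tilted law, $Z=X-\theta$ is a sum of independent centered variables $\xi_j$ with $|\xi_j|\le2B$ and total variance $\sigma^2$. The Berry–Esseen theorem [12, Sec. XVI.5] states that the distribution function of $Z/\sigma$ is uniformly within $6\sum_j\mathbb E_t|\xi_j|^3/\sigma^3$ of the standard normal one. Here this error is at most $12B/\sigma$. Consequently, every unit interval has probability $O(1/\sigma)$ under the law of $Z$, and $[-w,w]$ has probability $\Omega(1/\sigma)$ for a large constant $w$.

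The integrand on the right of (4) lies between $e^{-|Z|}$ and $e^{-\min\{t,1-t\}|Z|}$. Hence
$$R=\Theta\big(ne^{-E}/\sqrt E\big).$$
This tends to zero exactly when $E-\log n+\frac12\log E\to\infty$. We may replace $\log E$ by $\log\log n$: the two differ by $O(1)$ when $\frac12\log n\le E\le2\log n$, and outside this range both expressions diverge with the same sign. ∎

## Appendix H: Proof of Theorem 3

Here $(K-1)D(P\|Q)=\Theta(\log n)$ and $\theta=o(\log n)$, so the graph alone satisfies (2). Compute each $\hat C_i$ by maximum likelihood from the graph alone. As in Appendix F, the hypothesis of Lemma 1 holds with $K\delta\to0$. Lemmas 1 and 2 then give the criterion $R\to0$.

Let $X_G$ be a sum of $K-1$ independent edge LLRs under $Q$. By (1),
$$\frac Rn=\sum_yn^{-u_y}\,\mathbb E\min\{1,e^{X_G-\vartheta_y}\},\qquad \vartheta_y=\theta+(v_y-u_y)\log n,$$
where outcomes with $V(y)U(y)=0$ contribute nothing. Uniformly in $t\in[0,1]$,
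$$e^{f_G(t)}=1-\big(tp+(1-t)q-p^tq^{1-t}\big)+O(p^2),$$
so $-(K-1)f_G(t)=(g(t)+o(1))\log n$. Lemma 3 gives $(K-1)f_G''=O(\log n)$. Applying Lemma 4 to each of the boundedly many terms yields $R=n^{1-\eta+o(1)}$, which proves the theorem. ∎
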